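\documentclass[aps, 12pt, tightenlines]{revtex4-2}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Commensurate ring cavity traps with no backscatter lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how to remove the parasitic lattice that mirror backscattering creates in a ring cavity dipole trap, without a reverse pump or an optical phase lock. If the pump carries a suitable phase modulation and every mirror spacing is a multiple of half the modulation wavelength, the lattice vanishes over a finite region, for backscatter of any strength and any time dependence slower than the modulation. We prove that commensurate spacing is necessary, which excludes the square bowtie, and we give commensurate four- and six-mirror cavities with a right-angle crossing. For the square bowtie we determine, to within a constant factor, the bandwidth needed to cancel a given number of scattering orders. In a model of an existing monolithic cavity, a calibrated 5.2 GHz waveform reduces the worst-case lattice about 700-fold. The results are analytical and have not been tested experimentally.
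\end{abstract}

\maketitle

\section{Introduction}

Resonant build-up in an optical cavity gives a deep, large-volume dipole trap from a modest laser~\cite{Mosk2001}. A self-intersecting ring cavity is especially useful for evaporative cooling, because a single traveling wave forms a crossed-beam trap~\cite{Bernon2011, Naik2018}. Cai \emph{et al.} built a monolithic square bowtie cavity of this kind for $^6$Li~\cite{Cai2020}. Its mirrors scattered 1--10\% of the circulating power into the reverse mode, and the resulting fluctuating lattice heated the atoms. By injecting a phase-locked reverse beam they raised the trap lifetime from several seconds to over 10 s, against a vacuum limit of about 30 s.

Active injection was introduced by Krenz \emph{et al.}, who reduced the reverse power more than tenfold~\cite{Krenz2007}. Both experiments derived the phase lock from a 1 kHz dither, so neither could follow faster fluctuations. A near-field scatterer has given 34 dB of suppression in a microresonator~\cite{Svela2020}, but it too must be matched to the amplitude and phase of the backscatter. Jaffe \emph{et al.} suppressed reflections from intracavity lenses nearly a millionfold in a twisted cavity~\cite{Jaffe2022}. That method needs circular polarization, and two circularly polarized beams crossing at a right angle form a lattice of their own. Backscatter lattices are still present in current ring cavity experiments~\cite{Yu2026}.

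Another approach is to leave the reverse light in place and prevent it from interfering. Phase modulation can wash out a standing wave near a chosen point~\cite{Lee2006, Cox2016, Roux2021}, and B\"uhler \emph{et al.} have produced fermionic superfluids in a linear cavity this way~\cite{Buhler2024}. More general waveforms can shape the whole coherence function~\cite{Hotate1994}. The closest work to ours is on ``tunable coherence.'' Voigt \emph{et al.} suppressed stray light by 40 dB with a pseudo-random phase code, and showed that the code can be made resonant with a cavity~\cite{Voigt2025}. Eggers \emph{et al.} argued that backscatter interference in a ring can be suppressed if the two directions have different code delays at each mirror~\cite{Eggers2025}.

We take the idea of a resonant phase code from those papers. A delay mismatch at the mirrors, however, only deals with light that has been scattered once. In a high-finesse ring the light reverses direction repeatedly and can return to the original code phase. Here we treat every order of scattering, with time-dependent mirror coefficients. We find exactly which cavities allow complete cancellation, construct crossed-beam traps that do, and bound the residual lattice in those that do not. The pump waveform never depends on the backscatter, so there is nothing for a phase lock to track.

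\section{Cavity Model}

We consider one transverse mode and one polarization of a ring of length $L$. The coordinate $z$ runs along the optical path, and the mirrors are planes at $z_1,\dots,z_J$. The field is $\E_+e^{ikz}+\E_-e^{-ikz}$, with $kL$ a multiple of $2\pi$. The envelopes $\E_\pm(z,t)$ travel at $\pm c$, and $|\E_\pm|^2$ is a power. At mirror $j$,
\begin{equation}
\E_\pm^{\rm out}=r_j^\pm(t)\,\E_\pm^{\rm in}+s_j^\pm(t)\,\E_\mp^{\rm in}.
\label{eq:mirror}
\end{equation}
The specular coefficients $r_j^\pm$ and the backscatter coefficients $s_j^\pm$ are arbitrary functions of time, which allows for vibration and thermal drift. We assume bounds $|r_j^\pm|\le r_j\le1$ and $|s_j^\pm|\le s_j$, with $\tilde r=\prod_j r_j<1$.

The pump adds $\E_I(t)\mu(t+t_0)$ to the forward wave leaving mirror 1. The factor $\E_I$ contains the laser noise, the detuning and any locking sidebands, and $|\E_I|\le\E_0$. The bounded waveform $\mu$ repeats after a time $L/c$, so it can distribute the power among the longitudinal modes. Writing $\langle\cdot\rangle$ for an average over the modulation phase $t_0$, we normalize $\langle|\mu|^2\rangle=1$ and define
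\begin{equation}
C(\tau)=\langle\mu^*(t_0)\,\mu(t_0-\tau)\rangle .
\end{equation}
This function is continuous and has period $L/c$, with $|C|\le C(0)=1$.

Provided the noise and the atomic motion are slow compared with the modulation, the potential in each arm is proportional to
\begin{equation}
P_++P_-+2\,\mathrm{Re}\!\left(We^{-2ikz}\right),\qquad
P_\pm=\langle|\E_\pm|^2\rangle,\qquad W=\langle\E_+^*\E_-\rangle .
\label{eq:potential}
\end{equation}
Arms that cross at a right angle with in-plane polarization do not interfere with each other. The parasitic lattice is therefore described entirely by $W$. Its natural scales are set by
\begin{equation}
P_0=\frac{\E_0^2}{(1-\tilde r)^2},\qquad \rho_j=\frac{s_j}{1-\tilde r},\qquad \rho=\sum_j\rho_j ,
\end{equation}
where $P_0$ is the resonant circulating power without backscatter.

Iterating Eq.~\eqref{eq:mirror} gives a sum over the paths $p$ from the input to $z$,
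\begin{equation}
\E_\pm(z,t)=\sum_p A_p(t)\,\mu(t+t_0-\ell_p/c).
\label{eq:paths}
\end{equation}
Here $\ell_p$ is the path length. The amplitude $A_p$ is the product of $\E_I$ and the coefficients met along the path, each at its retarded time, and it does not depend on $\mu$. Paths with an even number of reversals contribute to $\E_+$, and the others to $\E_-$.

Consider the paths that reverse at mirrors $j_1,\dots,j_N$, in that order. Adding the lengths of their $N+1$ legs gives
\begin{equation}
\ell_p\equiv -z_1+2\,(z_{j_1}-z_{j_2}+z_{j_3}-\cdots)+(-1)^Nz \pmod L .
\label{eq:length}
\end{equation}
Each leg can include any number of extra laps, and each lap contributes a factor of at most $\tilde r$. These paths therefore have total weight
\begin{equation}
\sum|A_p|\le\frac{\E_0\,s_{j_1}\cdots s_{j_N}}{(1-\tilde r)^{N+1}}=\sqrt{P_0}\,\rho_{j_1}\cdots\rho_{j_N},
\label{eq:weight}
\end{equation}
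and Eq.~\eqref{eq:paths} converges absolutely for $\rho<1$. If the pump was turned on at a finite time the sum is finite, and it holds for every $\rho$.

The lattice is a sum over pairs of a forward path $p$ and a reverse path $p'$. We call the total number of reversals in a pair its order. Let $u_j$ count the reversals at mirror $j$, taking forward-to-reverse as $+1$ and reverse-to-forward as $-1$ on $p'$, and the opposite signs on $p$. A pair of order $2n+1$ has $n+1$ positive and $n$ negative counts. Equations~\eqref{eq:paths} and \eqref{eq:length} then give
\begin{equation}
W(z,t)=\sum_{p,p'}A_p^*A_{p'}\;C\!\left(\frac{2\sum_ju_jz_j-2z}{c}\right),\qquad \sum_ju_j=1 .
\label{eq:W}
\end{equation}

We write $\E_\pm^0$ and $W^0$ for the unmodulated case $\mu=1$. As a reference, take a resonant high-finesse cavity whose lossless scatterers add in phase. Each reversal then contributes a factor $i\rho$, so that
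\begin{equation}
\E^0_+=\frac{\sqrt{P_0}}{1+\rho^2},\qquad \E^0_-=i\rho\,\E^0_+,\qquad |W^0|=\frac{\rho P_0}{(1+\rho^2)^2}.
\label{eq:unmod}
\end{equation}
A reverse power fraction of 10\% thus requires $\rho$ to be at least about 0.3, where multiple scattering cannot be neglected.

\section{Optical Design}
\label{sec:design}

We call a cavity \emph{commensurate} if there is a length $\Lambda$ such that $L=m\Lambda$ for an integer $m$, and every mirror spacing is a multiple of $\Lambda/2$. We can then choose the origin so that
\begin{equation}
z_j\equiv\Lambda/4\pmod{\Lambda/2}\quad\text{for all }j .
\label{eq:comm}
\end{equation}
Let $\mu$ have period $T=\Lambda/c$. Equation~\eqref{eq:length} becomes $\ell_p\equiv-z_1+N\Lambda/2+(-1)^Nz$ modulo $\Lambda$. The modulation delay now depends only on the direction in which a path arrives, so $\mu$ factors out of the sum. With $t'=t+t_0+z_1/c$,
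\begin{align}
\E_+&=\mu(t'-z/c)\,\E_+^0, \qquad \E_-=\mu(t'+z/c-T/2)\,\E_-^0, \label{eq:factor}\\
W(z,t)&=C(T/2-2z/c)\;W^0(z,t). \label{eq:main}
\end{align}
The lattice and all of its fluctuations are multiplied by a number that depends only on the waveform and the position.

This number can be made zero over a whole interval. Let $\mu=e^{i\phi}$, where $\phi$ vanishes except during one pulse of duration $t_p<T/2$ in each period. With $h=\mu-1$,
\begin{equation}
C(\tau)=C_0+\langle h^*(t_0)\,h(t_0-\tau)\rangle,\qquad C_0=2\langle\cos\phi\rangle-1 .
\label{eq:C0}
\end{equation}
For $t_p\le\tau\le T-t_p$ the two pulse trains in the last term do not overlap, and $C=C_0$. Any pulse shape with $\langle\cos\phi\rangle=1/2$ therefore gives
\begin{equation}
W(z,t)=0\qquad\text{for}\qquad |z|\le Z=\frac{c\,(T-2t_p)}{4},
\label{eq:window}
\end{equation}
and this window repeats every $\Lambda/2$ along the path. \emph{Inside these windows a commensurate cavity has no backscatter lattice, whatever the functions $r_j^\pm(t)$, $s_j^\pm(t)$ and $\E_I(t)$.} The result includes backscatter strong enough to split the cavity resonance.

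One suitable pulse is a trapezoid of height $\pi$ with linear edges of duration $t_r$. The cosine averages to zero on each edge, so $C_0=1-4(t_p-t_r)/T$, and we need $t_p=T/4+t_r$. As $t_r\to0$ this becomes the well-known perfect binary sequence $(+,+,+,-)$~\cite{Golomb1992}. Equation~\eqref{eq:C0} shows that finite edges narrow the window without spoiling the null. Unless stated otherwise we take $t_r=T/10$, for which $Z=0.075\Lambda$.

The sinusoid $\phi=\beta\sin(2\pi t/T)$ used with linear cavities~\cite{Buhler2024} gives instead
\begin{equation}
C(\tau)=J_0\big(2\beta\sin(\pi\tau/T)\big).
\label{eq:sine}
\end{equation}
Its zeros are isolated, but $\beta$ can be chosen to place one at any delay that is not a multiple of $T$.

No waveform can do without commensurate spacing. Suppose that some $\mu$ gives $W=0$ at a point $z$ for all weak static scatterers. Take $\E_I$ constant, $r_j^\pm=r$ with $0<r<1$, and $s_j^\mp=i\sigma e^{\pm i\chi_j}$. These mirrors are passive when $r^2+\sigma^2\le1$, and each phase $\chi_j$ is varied by moving a scatterer through half a wavelength. The forward path of a pair has an even number of reversals, so for a pair of order $N$ the product $A_p^*A_{p'}$ is a positive multiple of $(i\sigma)^Ne^{i\sum u_j\chi_j}$. Equation~\eqref{eq:W} becomes
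\begin{equation}
W=\sum_{u}\sum_N c_{u,N}\,(i\sigma)^N e^{i\sum_j u_j\chi_j}\;C\!\left(\frac{2\sum_ju_jz_j-2z}{c}\right),\qquad c_{u,N}\ge0 .
\label{eq:series}
\end{equation}
Every integer vector with $\sum u_j=1$ occurs at order $N=\sum|u_j|$. To see this, let $p$ have no reversals, and let $p'$ reverse alternately at the mirrors with positive and negative $u_j$. The corresponding $c_{u,N}$ is then strictly positive. The series converges absolutely for small $\sigma$, so it can vanish for all such $\sigma$ and all $\chi_j$ only if every coefficient does:
\begin{equation}
C\!\left(\frac{2\sum_ju_jz_j-2z}{c}\right)=0\qquad\text{whenever}\quad\sum_ju_j=1 .
\label{eq:necessary}
\end{equation}

Let $G$ be the additive group generated by $L$ and the lengths $2(z_j-z_1)$. Equation~\eqref{eq:necessary} says that $C(x/c)=0$ for all $x$ in $2(z_1-z)+G$. A nonzero subgroup of the real line is either dense or equal to $\Lambda\mathbb{Z}$ for some $\Lambda$. It cannot be dense here, because $C$ is continuous and $C(0)=1$. Thus $G=\Lambda\mathbb{Z}$, and $2(z_1-z)$ is not a multiple of $\Lambda$. Conversely, when these two conditions hold, Eqs.~\eqref{eq:main} and \eqref{eq:sine} supply a waveform that cancels the lattice at $z$. \emph{Complete cancellation at a point is possible if and only if the cavity is commensurate for some $\Lambda$ and the path from that point to a mirror is not a multiple of $\Lambda/2$.}

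The square bowties of Refs.~\cite{Naik2018, Cai2020} have mirror spacings in the nominal ratio $\sqrt2$. No waveform, pseudo-random or otherwise, cancels every order at any point of an exactly square bowtie. There are, however, planar commensurate cavities that keep the right-angle crossing. We give two, listing the mirror coordinates in the order visited, with the crossing at $(0,0)$.

The first is a skewed four-mirror bowtie,
\begin{equation}
(b_+,0),\ (0,b_-),\ (0,-b_+),\ (-b_-,0),\qquad b_\pm=(4\pm\sqrt2)\,\Lambda/2 .
\end{equation}
Its diagonals have length $4\Lambda$ and its sides $3\Lambda$, so $L=14\Lambda$. In both arms the crossing lies $(3-2\sqrt2)\Lambda/4=0.043\Lambda$ from the center of a window. For $L=290$ mm the modulation frequency is 14.5 GHz, and the lattice vanishes within 0.66 mm of the crossing.

Two more mirrors allow much slower modulation. The path
\begin{equation}
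(a,0),\ (-d,-d),\ (0,a),\ (0,-a),\ (d,d),\ (-a,0),\qquad d=(\sqrt7-1)\,a/2,
\label{eq:six}
\end{equation}
has six sides of length $2a$, since $(a+d)^2+d^2=4a^2$. It is commensurate with $\Lambda=4a$ and $L=3\Lambda$, and the crossing is at the center of a window in both arms. For $a=42.5$ mm the mirrors lie between 42 and 50 mm from the center, within the radial extent of the spacer used in Ref.~\cite{Cai2020}. The modulation frequency is 1.76 GHz, and the lattice vanishes within 12.7 mm of the crossing.

\section{Assembly Tolerances}

A bonded cavity cannot be adjusted, so we need a bound that allows for errors in Eq.~\eqref{eq:comm}. Set $\Lambda=L/m$ from the actual length, assume $\rho<1$, and let
\begin{equation}
z_j\equiv\Lambda/4+\Delta_j\pmod{\Lambda/2},\qquad|\Delta_j|\le\Delta .
\end{equation}
Each term of Eq.~\eqref{eq:W} now contains $C(T/2-2y/c)$, with $y=z-\sum u_j\Delta_j$. For the pulsed waveform, every order $N$ with
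\begin{equation}
N\Delta+|z|\le Z
\label{eq:orders}
\end{equation}
still vanishes identically.

To bound the other orders, let $\psi$ be an even convex function with $|C(T/2-2y/c)|\le\psi(y)$. For a pulse with $C_0=0$, and for a sinusoid with $2\beta$ at the first zero of $J_0$ (2.405), we can take
\begin{equation}
\psi_{\rm pulse}(y)=\frac{8}{\Lambda}\max(|y|-Z,\,0),\qquad \psi_{\rm sine}(y)=\frac{28\,y^2}{\Lambda^2}.
\label{eq:psi}
\end{equation}
The first holds for $Z<|y|\le\Lambda/4$ because $|h|\le2$ and the pulses overlap for a time $2(|y|-Z)/c$ in each period. It extends to larger $|y|$ by periodicity. The second follows from Eq.~\eqref{eq:sine}, using $|J_0'|<0.582$ and $1-\cos x\le x^2/2$.

At order $2n+1$ there are $n+1$ ways to divide the reversals between $p$ and $p'$. For each division, Eq.~\eqref{eq:weight} weights a sequence of mirrors by a product of factors $\rho_j$. Let $X_i$ and $X_i'$ be independent variables equal to $\Delta_j$ with probability $\rho_j/\rho$. These are only a way of writing the sum, and we assume nothing statistical about the mirrors. With an overbar for their average,
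\begin{equation}
|W|\le P_0\sum_{n\ge0}(n+1)\,\rho^{2n+1}\;\overline{\psi\Big(z-X_0-\sum_{i=1}^n(X_i-X_i')\Big)} .
\end{equation}

A convex function lies below its chords, so the average cannot decrease if $X_i$ or $X_i'$ is replaced by a variable with the same mean that takes only the values $\pm\Delta$~\cite{Hoeffding1963}. If the upper value has probability $\eta$, then for any convex $f$
\begin{equation}
\overline{f(X_i-X_i')}=f(0)+\eta(1-\eta)\left[f(2\Delta)+f(-2\Delta)-2f(0)\right].
\end{equation}
The bracket is non-negative, so $\eta=1/2$ is the worst case. Applying this to each $i\ge1$ replaces the inner sum by $S$, a sum of $2n$ independent steps $\pm\Delta$ of equal probability. Finally, $\overline{\psi(x-S)}$ is even and convex in $x$, hence non-decreasing in $|x|$, and $|z-X_0|\le|z|+\Delta$. At all times we therefore have
\begin{equation}
|W(z,t)|\le P_0\sum_{n\ge0}(n+1)\,\rho^{2n+1}\left[\frac{1}{4^{n}}\sum_{i=0}^{2n}\binom{2n}{i}\,\psi\big(|z|+(2i-2n+1)\Delta\big)\right].
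\label{eq:bound}
\end{equation}
Because $|C|\le1$, the square bracket can also be replaced by 1 in any term.

Consider the square bowtie of Ref.~\cite{Cai2020}, with $L=290$ mm. Measured from either passage through the crossing, the mirrors are at $\pm a$ and $L/2\pm a$, where $a=(2-\sqrt2)L/4=42.47$ mm. Choosing $m=5$ gives $\Lambda=58$ mm, a repetition rate of 5.17 GHz, 19 ps edges and $Z=4.35$ mm. The nominal offset is $3\Lambda/4-a=1.03$ mm. (Using the quoted side length of 59 mm with the same $L$ gives 0.5 mm.) We take $\Delta=1.3$ mm to leave room for assembly errors, and $|z|\le0.15$ mm, which is one beam waist. The first and third orders vanish, and Eq.~\eqref{eq:bound} gives
\begin{equation}
\frac{|W|}{P_0}\le0.060\,\rho^5+0.179\,\rho^7+0.355\,\rho^9+\frac{(6-5\rho^2)\,\rho^{11}}{(1-\rho^2)^2}.
\label{eq:square}
\end{equation}
At $\rho=1/3$ this is about 700 times smaller than Eq.~\eqref{eq:unmod} (see Table~\ref{table:residual}). The published reverse power gives only a lower limit on $\rho$, so the table also includes $\rho=1/2$. The individual $\rho_j$ can be estimated by stepping the pump through the longitudinal modes~\cite{Krenz2007}.

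For the six-mirror cavity we take $\Delta=0.5$ mm. With the pulsed waveform, all orders through the 23rd vanish within 1 mm of the crossing. The remainder is at most $P_0(13-12\rho^2)\rho^{25}/(1-\rho^2)^2$, which is below $6\times10^{-7}P_0$ even at $\rho=1/2$. A plain sinusoid also works well in this cavity. For it, Eq.~\eqref{eq:bound} sums to
\begin{equation}
\frac{|W|}{P_0}\le\frac{28}{\Lambda^2}\left[\frac{(|z|+\Delta)^2\rho}{(1-\rho^2)^2}+\frac{4\Delta^2\rho^3}{(1-\rho^2)^3}\right].
\label{eq:sixsine}
\end{equation}

\setlength{\tabcolsep}{0.5em}
\begin{table}[ht]
\caption{Lattice amplitude $|W|/P_0$ within 0.15 mm of the crossing. The unmodulated values are from Eq.~\eqref{eq:unmod}. The other columns are the upper bounds \eqref{eq:square} and \eqref{eq:sixsine}, which hold for any scatterer phases and assume a calibrated waveform.}
\centering
\begin{tabular}{ | c || c | c | c | }
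\hline
$\rho$ & Unmodulated & Square, 5.17 GHz pulse & Six mirrors, 1.76 GHz sinusoid\\
\hline\hline
$1/10$ & 0.098 & $6.2\times10^{-7}$ & $4.3\times10^{-5}$\\
\hline
$1/5$ & 0.185 & $2.2\times10^{-5}$ & $9.8\times10^{-5}$\\
\hline
$1/3$ & 0.270 & $3.9\times10^{-4}$ & $2.3\times10^{-4}$\\
\hline
$1/2$ & 0.320 & $8.1\times10^{-3}$ & $6.6\times10^{-4}$\\
\hline
\end{tabular}
\label{table:residual}
\end{table}

\section{Modulation Bandwidth}

In an exactly square bowtie, more orders can be canceled at the cost of more bandwidth. Let $B$ be the rms spectral width of $\mu$. Let $B_N$ be the infimum of $B$ over all waveforms that cancel every order up to $N\ge1$ at the crossing, for arbitrary scatterers. We will show that
\begin{equation}
0.26\,N\,\frac{c}{L}<B_N<7\,N\,\frac{c}{L}.
\label{eq:bandwidth}
\end{equation}
The upper bound is reached with a single pulse per period, so longer codes can save at most a constant factor.

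Put $g=1+\sqrt2$ and define integers $\alpha_l$ and $m_l$ by $g^l=\alpha_l+\sqrt2\,m_l$. Changing the sign of $\sqrt2$ gives $\alpha_l-\sqrt2\,m_l=(-1/g)^l$. Since $\alpha_1=1$ and $\alpha_{l+1}=\alpha_l+2m_l$, every $\alpha_l$ is odd.

For the lower bound, take the largest $l$ with $\alpha_l\le N$. Then $g^{l+1}>2\alpha_{l+1}-1>2N$. In Eq.~\eqref{eq:series}, set $u=(\alpha_l+1)/2$ at the mirror at $+a$, $u=-(\alpha_l-1)/2$ at the mirror at $-a$, and $u=0$ at the others. This term occurs at order $\alpha_l$, so we need $C(2\alpha_la/c)=0$. Now $2\alpha_la/L=\alpha_l-\alpha_l/\sqrt2$ differs from an integer by $g^{-l}/\sqrt2$. Hence $C$ has a zero at $|\tau|=Lg^{-l}/(\sqrt2\,c)$.

The function $C$ is the Fourier transform of the normalized power spectrum. Removing the mean frequency and using $\cos x\ge1-x^2/2$ gives $|C(\tau)|\ge1-2\pi^2B^2\tau^2$. The zero therefore requires
\begin{equation}
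B\ge\frac{g^l}{\pi}\,\frac{c}{L}>\frac{2N}{\pi g}\,\frac{c}{L},\qquad \frac{2}{\pi g}=0.263\ldots
\end{equation}

For the upper bound, take the smallest $l$ with $g^l\ge4N$, so that $l\ge2$, and set $m=m_l$. The ratio $4a/\Lambda=2m-\sqrt2\,m$ differs from the odd integer $2m-\alpha_l$ by $g^{-l}$. Thus $\Delta=\Lambda g^{-l}/4\le\Lambda/(16N)$. A trapezoid with $t_r=T/8$ has $Z=\Lambda/16$, and by Eq.~\eqref{eq:orders} it cancels all orders up to $N$ at $z=0$. Its bandwidth is
\begin{equation}
B=\frac{\langle\dot\phi^2\rangle^{1/2}}{2\pi}=\frac{2m\,c}{L}\le\frac{g^l+g^{-l}}{\sqrt2}\,\frac{c}{L}<\frac{4gN+g^{-2}}{\sqrt2}\,\frac{c}{L}<7N\frac{c}{L},
\end{equation}
which completes the proof of Eq.~\eqref{eq:bandwidth}.

\section{Locking and Stability}

In a commensurate cavity the modulation leaves the locking signals unchanged. At any mirror the two factors of $\mu$ in Eq.~\eqref{eq:factor} coincide, and at the input mirror they equal the factor carried by the pump. Since $|\mu|=1$, the transmitted powers, the Pound-Drever-Hall signal and the intensity on each coating are the same at every instant as without modulation. No circulating power is lost.

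The method also applies to the 2D lattice formed by bidirectional pumping. Inject the reverse pump at mirror 1 with its waveform delayed by $T/2$. The counting that led to Eq.~\eqref{eq:factor} shows that a path from either pump, arriving in direction $\pm$ after $N$ reversals, carries the factor $\mu(t'\mp z/c-NT/2)$. At $z=0$ the two unscattered beams interfere with full contrast. Two paths of opposite parity have a relative delay of $T/2$ or $T/2\pm2z/c$, and do not interfere within the window. All odd orders of backscatter therefore drop out of the potential, although the even orders remain.

The main technical requirement is calibration of the waveform. By Eq.~\eqref{eq:C0}, an imperfect pulse adds exactly $C_0W^0$ to the lattice. For the sinusoid, a depth error $\delta\beta$ adds at most $1.17|\delta\beta|$ to $\psi$. Keeping either error below $10^{-3}$ means setting the trapezoid width to 0.1\%, or the sinusoid depth to 0.8 mrad. For comparison, the optimum in modulation depth observed in Ref.~\cite{Buhler2024} was 7 mrad wide. We expect calibration to limit a first experiment before the smaller entries of Table~\ref{table:residual} are reached. It involves a single number that does not depend on the cavity, and that can be monitored as the fringe visibility in an interferometer with delay $T/2$.

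We have only estimated the following smaller effects. Timing jitter shifts $y$ by at most $c$ times its amplitude, which is 0.03 mm for 100 fs. A fractional error $\epsilon$ in the repetition rate shifts $y$ by about $\epsilon L/[2(1-\tilde r)]$ for each leg of a path, or 4 $\mu$m for $\epsilon=10^{-8}$ in a 290 mm cavity of finesse 8000. The rapidly oscillating part of a lattice of amplitude $U$ leaves a ponderomotive potential of order $(2kU)^2T^2/(8\pi^2M)$, where $M$ is the atomic mass. For $^6$Li with $U/k_B=1$ mK this is below 1 nK at 1.76 GHz. The model omits coating dispersion, the roughly 0.1 mm depth of a beam spot on a tilted mirror, errors in the crossing angle, and scattering by the atoms.

With the lattice removed, Eq.~\eqref{eq:potential} describes an ordinary crossed-beam trap of power $P_++P_-$. Backscatter can still modulate this sum, so the power servo should act on the sum of the two calibrated transmission signals. Fractional power noise with one-sided spectral density $S_P$ makes the energy in a trap of frequency $\nu$ grow at the rate $\pi^2\nu^2S_P(2\nu)$~\cite{Savard1997}. The scaling quoted in Ref.~\cite{Cai2020} gives $\nu=6$ kHz at 100 W, so this heating time exceeds 30 s if $S_P<9\times10^{-11}$ Hz$^{-1}$ at 12 kHz. The 0.1\% rms noise reported there would give $1.5\times10^{-11}$ Hz$^{-1}$ if spread evenly over the 65 kHz cavity half-width. A vacuum-limited lifetime is therefore plausible, but it depends on a noise spectrum that we do not know.

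\section{Conclusion}

We have shown that a fixed phase modulation can remove the backscatter lattice from a ring cavity trap at all orders of scattering, including fluctuations too fast for a phase-locked reverse pump. Commensurate mirror spacing is necessary and sufficient for this, and it is compatible with a planar right-angle crossing. The square bowtie cannot be corrected completely, but the number of orders that can be canceled grows in proportion to the modulation bandwidth. We have not demonstrated a longer trap lifetime. A direct test would be to add a 5.17 GHz phase pulse to the pump of the existing monolithic cavity, block the reverse pump, and measure the lifetime as $C_0$ is tuned through zero.

\end{document}
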